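\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\begin{document}
\title{The exact control cost of universal holonomic quantum computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine the control resources that universal adiabatic Holonomic Quantum Computation requires. Let the code be the $n$-dimensional zero-energy space of a Hamiltonian with $d$ real control fields and $r$ further levels. The holonomy group $U(n)$ is attainable if and only if $d\geq 2$ and $dr\geq 2n$, the second inequality being strict for odd $r$. Necessity holds for an arbitrary set of control settings, and sufficiency is shown by explicit Hamiltonians. For the Optical Holonomic Computer, two real parameters and at most fourteen control fields are shown to give the holonomy group $U(2^m)$ on any number $m$ of qubits.
\end{abstract}

\section{Introduction}
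A quantum computer is universal when its controls can produce every unitary transformation of the code. For dynamical gates two generic Hamiltonians are enough, whatever the dimension \cite{lloyd}. In Holonomic Quantum Computation (HQC), proposed by Zanardi and Rasetti \cite{zan}, the controls must also keep the code degenerate while they move it through a larger Hilbert space. Universality then has a price in both control fields and auxiliary levels.

Lucarelli \cite{luc} used Chow's theorem to show that this price had been overestimated. The holonomy algebra contains the covariant derivatives of the curvature, so the count $d(d-1)/2\geq n^2$ of curvature components is not necessary for universality. He also showed that the four-parameter interaction model of the Optical Holonomic Computer \cite{pach} produces $SU(2)\times SU(2)$ on two qubits. In this paper we improve both conclusions. We replace the curvature count by a necessary and sufficient condition, and we obtain the full unitary group of an optical register of any size from two parameters.

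The setting is as follows. A \emph{system of type} $(n,r,d)$ is a family of Hermitian matrices
\begin{equation}\label{system}
H(u)=H_0+\sum_{\mu=1}^d u_\mu H_\mu ,\qquad u\in{\bf R}^d ,
\end{equation}
on ${\bf C}^{n+r}$ whose code ${\cal C}=\ker H_0$ has dimension $n$. The $u_\mu$ are the \emph{control fields}, and $r$ is the number of \emph{auxiliary levels}. As in \cite{luc}, the code energy is held at zero. The admissible settings form the connected component $M$ of the origin in
\[
\{u\in{\bf R}^d:\ \dim\ker H(u)=n\}.
\]
This set may be curved or singular.

Let $P(u)$ be the orthogonal projector onto $\ker H(u)$. In the adiabatic limit a code state obeys $\dot\psi=\dot P\psi$, which is parallel transport for the Wilczek--Zee connection $A$ \cite{wil}. Its curvature is
\begin{equation}\label{curv}
F_{\mu\nu}=P\,[\partial_\mu P,\partial_\nu P]\,P .
\end{equation}
Transport around the piecewise smooth loops in $M$ based at the origin gives the holonomy group ${\rm Hol}(A)\subset U({\cal C})=U(n)$. The system is \emph{universal} when ${\rm Hol}(A)=U(n)$.

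\section{Universality}
The dimension of a parameter manifold is by itself a weak measure of cost. Every connected Lie group is a holonomy group over a surface \cite{kn}, and every unitary connection is a Wilczek--Zee connection in a large enough Hilbert space \cite{nr}. A curved surface, however, may involve many independent Hamiltonians, each of which must be supplied. The number $d$ in (\ref{system}) counts them. It equals $\dim M$ when the fields can be tuned independently.

Two standard universal models provide a comparison. The ${\bf CP}^n$ model \cite{zan} has $r=1$, and its $2n$-dimensional orbit spans $n^2+2n$ fields. The multipod of Recati et al.\ \cite{recati} has $r=2$, and uses $2n$ real fields once one of its complex couplings is fixed. More recent work studies the particle number needed for the largest holonomy group \cite{pinske}, shortest loops when enough auxiliary levels are present \cite{sonn}, and the joint holonomy of all bands when the whole flag manifold is accessible \cite{zan26}. To our knowledge, the least number of fields has not been determined before.

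\vspace{10pt}
\noindent{\it Theorem (Resources):} Let $n,r,d$ be positive integers.
\begin{itemize}
\item[(a)] A universal system of type $(n,r,d)$ exists if and only if
\begin{equation}\label{main}
d\geq2\qquad\mbox{and}\qquad
dr\geq\begin{cases}2n,& r\mbox{ even},\\ 2n+1,& r\mbox{ odd}.\end{cases}
\end{equation}
\item[(b)] One with independently tunable fields, that is, with $M$ open in ${\bf R}^d$, exists if and only if $d\geq2$ and $d\lfloor r/2\rfloor\geq n$. It can then be chosen with $M={\bf R}^d$ and with gap at least $1$ everywhere.
\item[(c)] With at most five fields more than the minimum in (a), universality can be achieved using only settings at which $H(u)$ is an orthogonal projector. The family is then isospectral and the code is its ground space.
\end{itemize}
\vspace{4pt}

We prove necessity first. For a real vector space ${\cal L}$ of Hermitian matrices, let ${\rm supp}\,{\cal L}$ be the sum of the ranges of its elements. The key fact is that, along a family of constant rank $r$, the support gains at most $r/2$ dimensions per new Hamiltonian.

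\vspace{10pt}
\noindent{\it Lemma (Growth):} Let $K(z)=\sum_\alpha K_\alpha z^\alpha$ be a convergent power series in one or two real variables, whose values near $z=0$ are Hermitian of rank $r$. Suppose $K_0\in{\cal L}$, and let ${\cal L}'$ be the span of ${\cal L}$ and all the $K_\alpha$. Then
\begin{equation}\label{growth}
\dim_{\bf C}{\rm supp}\,{\cal L}'-\dim_{\bf C}{\rm supp}\,{\cal L}
\leq\frac r2\,(\dim_{\bf R}{\cal L}'-\dim_{\bf R}{\cal L}).
\end{equation}
The inequality is strict if $r$ is odd, there are two variables, and $K_{(1,0)},K_{(0,1)}$ are linearly independent modulo ${\cal L}$.
\vspace{10pt}

For $r=1$ this is a version of the classical Hopf--Clifford bound on the span of products of functions. The proof below combines a higher-order form of the Schur complement argument for spaces of matrices of bounded rank \cite{flanders} with the pairing that underlies matchings in lattices \cite{afkl}.

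\vspace{6pt}
\noindent{\it Proof.} Order the multi-indices by total degree and then lexicographically. This order is compatible with addition. For $\alpha>0$ put
\[
{\cal L}_\alpha={\cal L}+{\rm span}\{K_\beta:\beta<\alpha\},\qquad
\rho_\alpha={\rm rank}\,Q_\alpha K_\alpha ,
\]
where $Q_\alpha$ is the orthogonal projector onto $({\rm supp}\,{\cal L}_\alpha)^\perp$. Let $\Lambda=\{\alpha>0:K_\alpha\notin{\cal L}_\alpha\}$ and $\ell=|\Lambda|$. The left side of (\ref{growth}) is $\sum_{\alpha\in\Lambda}\rho_\alpha$ and the right side is $r\ell/2$.

Let the columns of $E$ be an orthonormal basis of the range of $K_0$. Near $z=0$ the $r\times r$ matrix $E^\dag KE$ is invertible. Since $K$ has rank $r$, the Schur complement of this block vanishes, which means that
\[
K=KGK,\qquad G=E(E^\dag KE)^{-1}E^\dag .
\]
Set $J=(E^\dag K_0E)^{-1}$ and $R_\alpha=Q_\alpha K_\alpha E$. We compare Taylor coefficients, using $Q_\alpha K_\beta=0=K_\beta Q_\alpha$ for $\beta<\alpha$. First,
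\[
Q_\alpha K_\alpha=Q_\alpha K_\alpha G_0K_0=R_\alpha E^\dag ,
\]
so $R_\alpha$ has rank $\rho_\alpha$. Second, for $\alpha,\beta>0$,
\[
Q_\alpha K_\gamma Q_\beta=0\quad(\gamma<\alpha+\beta),\qquad
Q_\alpha K_{\alpha+\beta}Q_\beta=R_\alpha JR_\beta^\dag .
\]
If $\alpha+\beta\notin\Lambda$, then $K_{\alpha+\beta}\in{\cal L}_{\alpha+\beta}$, and so $R_\alpha JR_\beta^\dag=0$. As $J$ is invertible of size $r$,
\begin{equation}\label{pair}
\alpha+\beta\notin\Lambda\quad\Longrightarrow\quad\rho_\alpha+\rho_\beta\leq r .
\end{equation}

List $\Lambda$ as $\alpha_1,\dots,\alpha_\ell$ with $\rho_{\alpha_1}\geq\dots\geq\rho_{\alpha_\ell}$, and let $S_j=\{0,\alpha_1,\dots,\alpha_j\}$. Nonempty finite subsets of an ordered Abelian group satisfy $|S+T|\geq|S|+|T|-1$. Hence $S_j+S_{\ell+1-j}$ has at least $\ell+2$ elements, and one of them lies outside $\Lambda\cup\{0\}$. Both of its summands are nonzero, so (\ref{pair}) and the ordering of the ranks give
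\begin{equation}\label{match}
\rho_{\alpha_j}+\rho_{\alpha_{\ell+1-j}}\leq r,\qquad 1\leq j\leq\ell .
\end{equation}
Summing over $j$ proves (\ref{growth}).

Suppose that $r$ is odd and equality holds. Then each inequality (\ref{match}) is an equality, so $\ell=2h$ is even and $\rho_{\alpha_h}>r/2$. By (\ref{pair}), $S_h+S_h\subset\Lambda\cup\{0\}$. Write $S_h=\{0=\beta_0<\dots<\beta_h\}$. The chain
\[
2\beta_0<\beta_0+\beta_1<2\beta_1<\dots<2\beta_h
\]
has $2h+1$ terms, so it exhausts both $S_h+S_h$ and $\Lambda\cup\{0\}$. The element $\beta_{j-1}+\beta_{j+1}$ lies strictly between $\beta_{j-1}+\beta_j$ and $\beta_j+\beta_{j+1}$, and must equal $2\beta_j$. Thus $\Lambda$ consists of multiples of $\beta_1$. Under the last hypothesis of the lemma, $\Lambda$ contains $(1,0)$ and $(0,1)$, a contradiction. \hfill$\Box$
\vspace{10pt}

\noindent{\it Proof of necessity.} Consider a universal system and let $\Sigma=H(M)$. This is a connected semialgebraic set of matrices of rank $r$. We use the following standard facts \cite{bcr}. Such a set is a finite union of analytic manifolds, and its fundamental group is finitely generated. Any two of its points are joined within it by a semialgebraic path. By Puiseux's theorem, this path consists of finitely many arcs, each with a parametrization that is analytic on a closed interval.

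We first show that $\dim\Sigma\geq2$, and hence $d\geq2$. Otherwise each $K\in\Sigma$ has a neighborhood made of finitely many such arcs, which are regular away from $K$ and meet only at $K$. Transport a frame outward from $K$ along each arc. Along any piecewise smooth path in the neighborhood, the resulting frame is continuous. It is parallel, with bounded derivative, at the times when the path is away from $K$, and it takes one fixed value at all other times. It is therefore Lipschitz and solves the transport equation almost everywhere. So transport is locally independent of the path, and ${\rm Hol}(A)$ lies in a homomorphic image of $\pi_1(\Sigma)$. It is then countable, contrary to universality.

Next, a vector orthogonal to ${\rm supp}({\rm span}\,\Sigma)$ belongs to the code at every admissible setting, and is fixed by every holonomy. Universality therefore gives
\begin{equation}\label{full}
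{\rm supp}({\rm span}\,\Sigma)={\bf C}^{n+r}.
\end{equation}

Choose an analytic immersion $K(z_1,z_2)$ of a disc into $\Sigma$. Start from ${\cal L}={\bf R}K_0$, whose support has dimension $r$, and apply the Growth Lemma to this immersion. Then join $K_0$ by semialgebraic paths to finitely many points of $\Sigma$ that span ${\rm span}\,\Sigma$. Apply the lemma at the initial point of each arc in turn, replacing ${\cal L}$ by ${\cal L}'$ every time. This is legitimate for two reasons. The minors of size $r+1$ vanish identically on an arc, so its rank is $r$ on both sides of its initial point. Also, the Taylor coefficients of an arc have the same span as its values, so each arc begins in the current space ${\cal L}$.

At the end ${\cal L}={\rm span}\,\Sigma$. Adding the inequalities and using (\ref{full}), we obtain
\begin{equation}\label{bound}
n\leq\frac r2\,(\dim{\rm span}\,\Sigma-1)\leq\frac{dr}2 .
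\end{equation}
If $H_0,\dots,H_d$ are linearly dependent, the second inequality is strict. If they are independent, so are $K_0,K_{(1,0)},K_{(0,1)}$, and for odd $r$ the first application of the lemma is strict. This proves (\ref{main}).

When $M$ is open, start instead from ${\cal L}={\bf R}H_0$ and apply the lemma to the lines $H_0+tH_\mu$. Each line adds at most one dimension to ${\cal L}$, and hence at most $\lfloor r/2\rfloor$ dimensions to its support. So $n\leq d\lfloor r/2\rfloor$. \hfill$\Box$
\vspace{10pt}

For sufficiency we use the Ambrose--Singer theorem \cite{kn}: over a connected manifold, the holonomy algebra $\mathfrak h$ is spanned by the values of the curvature, transported to the base point along arbitrary paths. Write $v\wedge w=vw^\dag-wv^\dag$. For a subspace $W\subset{\cal C}$, let $u(W)$ denote the skew-Hermitian operators that vanish on $W^\perp$. We also need an elementary fact of a kind familiar in quantum control.

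\vspace{10pt}
\noindent{\it Lemma (Extension):} If a Lie algebra $\mathfrak h\subset u({\cal C})$ contains $u(W_0)$, then it contains $u(W)$ for some $\mathfrak h$-invariant subspace $W\supset W_0$.
\vspace{10pt}

\noindent{\it Proof.} Take $W\supset W_0$ maximal with $u(W)\subset\mathfrak h$, and let $\Pi$ be its projector. For $X\in\mathfrak h$ and a unit vector $f\in W$, put $g=(1-\Pi)Xf$. The off-diagonal part $X'=-[i\Pi,[i\Pi,X]]$ lies in $\mathfrak h$, and so does $[X',iff^\dag]=(if)\wedge g$. Brackets with $u(W)$ then give $f'\wedge g\in\mathfrak h$ for all $f'\in W$. Finally,
\[
[f\wedge g,(if)\wedge g]=2i\,(\|g\|^2ff^\dag-gg^\dag).
\]
Thus $u(W+{\bf C}g)\subset\mathfrak h$, and maximality forces $g=0$. \hfill$\Box$
\vspace{10pt}

\noindent{\it Proof of sufficiency.} Three constructions cover all cases.

\vspace{6pt}
{\it First construction: $d\geq2$ and $n\leq d\lfloor r/2\rfloor$.} We couple several multipods to the same fields. Put $k=\min(n,\lfloor r/2\rfloor)$, so that $k\leq n\leq dk$. Choose orthonormal auxiliary vectors $a_j,e_j$ for $1\leq j\leq k$. Any remaining auxiliary levels are left uncoupled, with energy $1$.

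Choose vectors $f_{\mu j}$, for $1\leq\mu\leq d$ and $1\leq j\leq k$, so that $n$ of them form an orthonormal basis of ${\cal C}$ and the others are zero. All the vectors $f_j:=f_{1j}$ are to be nonzero. Define
\[
z_{1j}=jf_j,\qquad z_{2j}=f_{2j}+i\sum_{l=1}^kf_l,\qquad z_{\mu j}=f_{\mu j}\quad(\mu\geq3),
\]
\begin{equation}\label{first}
c_j(u)=a_j+\sum_\mu u_\mu z_{\mu j},\qquad
H(u)=\sum_{j=1}^k\big(c_j(u)e_j^\dag+e_jc_j(u)^\dag\big).
\end{equation}
The kernel of $H(u)$ is the orthogonal complement of the $e_j$ and $c_j$. The other eigenvalues of (\ref{first}) are plus and minus the singular values of $B=(c_1,\dots,c_k)$. Since $B^\dag B\geq1$, we have $M={\bf R}^d$ and the gap is at least $1$. Formula (\ref{curv}) becomes
\begin{equation}\label{FB}
F_{\mu\nu}=P\,\partial_\mu B\,(B^\dag B)^{-1}\partial_\nu B^\dag P-(\mu\leftrightarrow\nu).
\end{equation}

On the axis $u=(x,0,\dots,0)$ the $c_j$ are orthogonal, and $(B^\dag B)^{-1}={\rm diag}(s_j^2)$ with $s_j=(1+j^2x^2)^{-1/2}$. Transport along this axis sends $f_j$ to $f_j(x)=s_j(f_j-jxa_j)$ and fixes the other basis vectors. Also $Pf_j=s_jf_j(x)$. The curvature, transported back to the origin, is therefore
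\begin{equation}\label{axis}
F_{1\mu}(x)=\sum_j j\,s_j^3\;f_j\wedge f_{\mu j}
+\delta_{\mu2}\sum_{j,l}j\,s_j^3s_l\;f_j\wedge(if_l),\qquad\mu\geq2 .
\end{equation}

The functions $s_j^3$ and $s_j^3s_l$ are linearly independent. Indeed, analytic continuation around $x=i/j$ changes the sign of $s_j$ alone. A linear relation thus splits into separate relations for each $s_j^3$, for each pair $\{s_j^3s_l,\,s_l^3s_j\}$ with $j\neq l$, and for the set $\{s_1^4,\dots,s_k^4\}$. The members of a pair have a nonconstant ratio, and the $s_j^4$ have distinct poles.

It follows that $\mathfrak h$ contains every $f_j\wedge f_{\mu j}$ with $\mu\geq2$ and every $f_j\wedge(if_l)$. Among these is $f_1\wedge(if_1)=-2if_1f_1^\dag$. The Extension Lemma gives an invariant subspace $W\ni f_1$ with $u(W)\subset\mathfrak h$. Applying $f_1\wedge(if_l)$ to $f_1$ shows that $f_l\in W$. Applying $f_j\wedge f_{\mu j}$ to $f_j$ shows that $f_{\mu j}\in W$. So $W={\cal C}$. This proves (b), and it proves (a) for even $r$.

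\vspace{6pt}
{\it Second construction: $r=2k+1\geq3$.} The cases of (\ref{main}) that remain have $n=dk+h$ with $1\leq h\leq(d-1)/2$. Take all the $f_{\mu j}$ nonzero, and complete them to an orthonormal basis of ${\cal C}$ by $g_1,\dots,g_h$. Let $b$ be the last auxiliary basis vector. With $z_{\mu j}$ as before, set
\[
c_j=a_j+xz_{1j}+tg_1+\sum_{\mu=2}^dt^{\mu-1}z_{\mu j},\qquad
w=b+\sum_{l=1}^ht^lg_l ,
\]
\begin{equation}
H=ww^\dag+\sum_{j=1}^k(c_je_j^\dag+e_jc_j^\dag).
\end{equation}
This matrix has rank $r$ for all $(x,t)\in{\bf R}^2$. Since $2h\leq d-1$, it is affine in the $d$ fields $(x,t,t^2,\dots,t^{d-1})$. We show that loops in the $(x,t)$ plane suffice.

Formula (\ref{FB}) holds with $B=(c_1,\dots,c_k,w)$. On the axis $t=0$, the transported curvature is (\ref{axis}) for $\mu=2$, with $f_{2j}+g_1$ in place of $f_{2j}$. As before, there is an invariant subspace $W$ with $u(W)\subset\mathfrak h$ that contains all $f_j$ and all $f_{2j}+g_1$. Since the plane is simply connected, $W$ extends to a parallel subbundle, and the curvature preserves both $W$ and $W^\perp$.

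Let $\xi_j$ and $\zeta_j$ be the columns of $P\partial_xB$ and of $P\partial_tB\,(B^\dag B)^{-1}$. Because $\partial_xw=0$,
\[
F_{xt}=\sum_{j=1}^k\xi_j\wedge\zeta_j
\]
has rank at most $2k$ everywhere. At the origin the $2k$ vectors $\xi_j=jf_j$ and $\zeta_j=z_{2j}+g_1$ are independent and lie in $W$. The restriction of $F_{xt}$ to $W$ thus has rank $2k$ at the origin, and hence nearby. Near the origin, then, the range of $F_{xt}$ lies in $W$ and equals the span of these $2k$ vectors. In particular $\zeta_1,\dots,\zeta_k\in W$ there.

Take $v(0)\in{\cal C}$ orthogonal to $W$ and transport it along the line $x=0$. The result $v(t)$ is analytic. Differentiating $B^\dag v=0$ gives, for small $t$,
\[
\dot v=-B(B^\dag B)^{-1}\partial_tB^\dag v
=-\sum_{j=1}^kc_j\,\zeta_j^\dag v-w\,\zeta_{k+1}^\dag v=\varphi(t)\,w(t),
\]
with $\varphi$ analytic. The components of $v$ along the $a_j$ and $f_{\mu j}$ are therefore constant. The equation $c_1^\dag v=0$ now shows that $t\,g_1^\dag v$ is a polynomial, and hence so is $g_1^\dag v$. Its derivative is $t\varphi$, so $\varphi$ and $v$ are polynomials too. A polynomial vector of constant norm is constant.

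Thus $v(0)$ is orthogonal to $w(t)$ and $c_j(0,t)$ for all small $t$, and so to every $g_l$ and every $z_{\mu j}$ with $\mu\geq2$. It is also orthogonal to the $f_j\in W$. These vectors span ${\cal C}$, so $v(0)=0$ and $W={\cal C}$.

\vspace{6pt}
{\it Third construction: projectors.} Let $H_0$ project onto the auxiliary space. Choose a basis of unit vectors $p_1,\dots,p_n$ of ${\cal C}$ with $p_j^\dag p_{j+1}=-1/2$ and all other pairs orthogonal. These are the normalized simple roots of type $A_n$. Divide $\{2,\dots,n\}$ into $\kappa$ classes, each with at most $r$ members and with no two members consecutive.

We use one sphere and at most $\kappa$ circles of rank-$r$ projectors through $H_0$. The sphere is obtained by replacing one auxiliary basis vector $b$ by an arbitrary unit vector in ${\rm span}(b,p_1)$. It lies in an affine space of dimension three. Its Berry phases give all the holonomies $\exp(i\theta p_1p_1^\dag)$.

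For a class $I$, choose distinct auxiliary basis vectors $b_j$, $j\in I$, and rotate them simultaneously to $\cos\theta\,b_j+\sin\theta\,p_j$, for $0\leq\theta\leq\pi$. The projector is affine in $(\cos2\theta,\sin2\theta)$, so this circle costs two fields. Its holonomy is the reflection $R_I=1-2\sum_{j\in I}p_jp_j^\dag$. Altogether $2\kappa+3$ fields suffice.

Put $W_j={\rm span}(p_1,\dots,p_j)$, and suppose that $j<n$ and $U(W_j)\subset{\rm Hol}(A)$, as the sphere ensures for $j=1$. Let $I$ be the class of $j+1$. The vector $v=R_Ip_j$ is $p_j+p_{j+1}$ or $p_{j-1}+p_j+p_{j+1}$. In either case it lies in $W_{j+1}$, and is neither in $W_j$ nor orthogonal to it. So $W_j$ is not invariant under $ivv^\dag$, and by the Extension Lemma $u(W_j)$ and $ivv^\dag$ generate $u(W_{j+1})$. Since $\exp(i\theta vv^\dag)=R_I\exp(i\theta p_jp_j^\dag)R_I$ is a holonomy, Chow's theorem gives $U(W_{j+1})\subset{\rm Hol}(A)$. By induction the system is universal.

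For $r=1$, take $n-1$ singleton classes. This uses $2n+1$ fields and completes (a), since surplus fields may be left unused. For general $r$, take the residue classes modulo $\kappa=\max(2,\lceil(n-1)/r\rceil)$. Then $2\kappa+3\leq\max(2,2n/r)+5$, which proves (c). \hfill$\Box$

\vspace{10pt}
\noindent{\it Corollary:} With one auxiliary level, as in the ${\bf CP}^n$ model, the least number of fields is $2n+1$. With two, as in the multipod, it is $\max(n,2)$. With two fields, $m\geq1$ qubits can be controlled universally if and only if the Hilbert space has dimension at least $2^{m+1}$, which amounts to one extra qubit.

\section{Optical Holonomic Computer}
In the model of Pachos and Chountasis \cite{pach}, $m$ oscillators with annihilation operators $a_j$ and number operators $N_j=a_j^\dag a_j$ have the Kerr Hamiltonian
\begin{equation}
H_0=\chi\sum_{j=1}^mN_j(N_j-1),\qquad\chi>0 .
\end{equation}
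The code is spanned by the states $|\nu_1\dots\nu_m\rangle$ with $\nu_j\in\{0,1\}$, and the controls conjugate $H_0$ by Gaussian unitaries. For two modes, the four-parameter interaction model has holonomy algebra $su(2)\times su(2)\times u(1)$ \cite{luc,luc2}, and $U(4)$ has been obtained from eight real parameters \cite{pinske}. Larger registers are treated in \cite{pach,luc2} by giving each qubit and each coupled pair its own controls.

Here there are infinitely many auxiliary levels, so the inequality $dr\geq2n$ imposes no restriction. This suggests that the number of controls need not grow with $m$. Put $q_j=a_j+a_j^\dag$ and $\omega_j=2j-1$, and define
\begin{equation}\label{optical}
{\cal U}(x,y)=e^{iyV(q)}\exp\Big(\frac x2\sum_{j=1}^m\omega_j(a_j^\dag-a_j)\Big),\qquad
V(q)=\sum_{j=1}^mq_j+\sum_{j=1}^{m-1}q_jq_{j+1}.
\end{equation}
Each $q_jq_{j+1}$ is the sum of the generators of a two-mode squeezer and a beam splitter, so only the generators of the original model occur. The unequal weights $\omega_j$ distinguish the modes by frequency, an idea familiar from globally driven arrays \cite{lloyd93} and ensemble control \cite{li}.

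\vspace{10pt}
\noindent{\it Theorem (Optical register):} For every $m\geq1$, the two-parameter isospectral family ${\cal U}H_0\,{\cal U}^\dag$ has holonomy group $U(2^m)$ and uses at most fourteen control fields. Any gate on one qubit or on two neighboring qubits is obtained, up to a phase and within $\epsilon\in(0,1)$ in operator norm, from a loop of Euclidean length $O(m^3/\epsilon)$ in the $(x,y)$ plane.
\vspace{10pt}

\noindent{\it Proof.} With $q_0=q_{m+1}=0$ we have
\[
{\cal U}a_j\,{\cal U}^\dag=a_j-\tfrac12\omega_jx-iy(1+q_{j-1}+q_{j+1}).
\]
Since $N_j(N_j-1)=a_j^{\dag2}a_j^2$, the Hamiltonian is a polynomial of degree four in $(x,y)$. There are fourteen nonconstant monomials of degree at most four. The coefficient of each is a sum of terms acting on at most three adjacent modes.

In the frame ${\cal U}|\nu_1\dots\nu_m\rangle$, the connection is the compression of ${\cal U}^\dag d\,{\cal U}$ to the code. The operators $q_j$ and $a_j^\dag-a_j$ compress to $\sigma^x_j$ and $-i\sigma^y_j$, and $V$ is affine in each variable. Hence
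\[
A_x=-\frac i2\sum_j\omega_j\sigma_j^y,\qquad
A_y=iV(\sigma_1^x+\omega_1x,\dots,\sigma_m^x+\omega_mx).
\]
The gauge transformation $e^{-xA_x}$ removes $A_x$ and replaces $\sigma^x_j$ by
\[
\tau_j=\cos(\omega_jx)\,\sigma_j^x-\sin(\omega_jx)\,\sigma_j^z .
\]
The connection becomes $Y(x)\,dy$, where $Y(x)=Y_0(x)+xY_1(x)+x^2Y_2$ and
\begin{gather}
Y_0=i\sum_j\tau_j+i\sum_{j<m}\tau_j\tau_{j+1},\qquad
Y_2=i\sum_{j<m}\omega_j\omega_{j+1},\notag\\
Y_1=im^2+i\sum_{j<m}(\omega_{j+1}\tau_j+\omega_j\tau_{j+1}).\notag
\end{gather}

Transport along the $x$ axis is now trivial and the curvature is $Y'(x)$. So $\mathfrak h$ contains $Y(x)-Y(0)$ for all $x$. Expand $Y$ in the linearly independent functions $x^p$, $x^p\cos\omega x$ and $x^p\sin\omega x$ with $\omega>0$. The coefficient of every nonconstant function then lies in $\mathfrak h$.

The frequencies $\omega_j$ are odd and distinct, while $\tau_j\tau_{j+1}$ has only the frequencies $2$ and $4j$. The coefficients of $x$, $\cos\omega_jx$, $\sin\omega_jx$ and $\cos4jx$ are therefore
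\begin{equation}\label{gens}
im^2,\qquad i\sigma_j^x,\qquad-i\sigma_j^z,\qquad
\tfrac i2(\sigma_j^x\sigma_{j+1}^x-\sigma_j^z\sigma_{j+1}^z).
\end{equation}
These give the global phase and all single-qubit rotations. Conjugation by $\sigma_j^x$ reverses the sign of $\sigma^z_j\sigma^z_{j+1}$, so they also give $\exp(i\theta\sigma_j^x\sigma_{j+1}^x)$. Every gate on two neighboring qubits is a product of a bounded number of these operations, and such gates generate $U(2^m)$ \cite{barenco}.

For the length bound, let $X$ be one of the nonscalar operators (\ref{gens}). It is a Fourier coefficient of $Y_0$, which is a trigonometric polynomial of degree less than $4m$. So $X$ is a linear combination of the values of $Y_0$ at $8m$ equally spaced points of $[-\pi,\pi)$. The weights sum to zero, and their absolute values sum to at most $2$.

By periodicity, the quadratic $s\mapsto Y_0(x)+sY_1(x)+s^2Y_2$ agrees with $Y(s)$ at $s=x$ and $s=x\pm2\pi$. Lagrange interpolation at $s=0$ expresses $Y_0(x)$ through these three values, with bounded weights of sum $1$. Consequently
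\[
X=\sum_l\lambda_lY(x_l),\qquad|x_l|\leq3\pi,\qquad\sum_l\lambda_l=0,\qquad\sum_l|\lambda_l|=O(1).
\]

Given $|\theta|\leq\pi$ and a positive integer $L$, leave the origin and visit the $x_l$ in increasing order. At each one change $y$ by $-\theta\lambda_l/L$, and finally return to $x=0$. This is a closed loop of length $O(1)$, whose holonomy is the ordered product of the $\exp(\theta\lambda_lY(x_l)/L)$.

Apart from scalars, $Y(x_l)$ is a sum of $O(m)$ nearest-neighbor terms of norm $O(m)$. Hence $\|[Y(x_l),Y(x_{l'})]\|=O(m^3)$. By the first-order Trotter estimate, $L$ repetitions of the loop give $e^{\theta X}$ with error $O(m^3/L)$. Taking $L=O(m^3/\epsilon)$ completes the proof. \hfill$\Box$

\vspace{10pt}
Two parameters is the minimum, since a one-dimensional parameter manifold has a countable holonomy group. For $m=2$ the theorem gives all sixteen directions of $u(4)$ from two parameters, compared with seven directions from four parameters in \cite{luc}.

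\section{Concluding Remarks}
The cost of universal adiabatic HQC is governed by the product of the numbers of control fields and auxiliary levels, and (\ref{main}) gives the exact threshold. The proof of $dr\geq2n$ needs only the arcs and the absence of a code vector fixed by all holonomies. That inequality therefore holds for approximate universality as well. If the code energy is allowed to vary, subtracting it amounts to adding the identity as a control Hamiltonian, so at most one field can be saved. Nonadiabatic schemes do not keep the code inside an eigenspace and are not covered by these bounds.

The optimal systems of Section 2 need not consist of few-qubit interactions, whereas the optical system is local and uses a bounded number of fields. We do not claim that fourteen fields is optimal there. For isospectral families, part (c) of the Resources Theorem fixes the least number of fields to within five, and its exact value for $r\geq2$ remains open.

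\end{document}
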